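\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Super-polynomially small spectral gaps]{Explicit Teichm\"uller curves with super-polynomially small spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe explicit origamis with at most $n$ squares whose Teichm\"uller curves have spectral gap at most $\exp(-\frac25 n^{1/4}\sqrt{\log n})$. We also show that every large genus $g$ carries infinitely many arithmetic Teichm\"uller curves with spectral gap at most $\exp(-\frac12 g^{1/4}\sqrt{\log g})$. The explicit examples of Matheus and Weitze-Schmith\"usen gave bounds of order $1/n$ and $1/g$. In particular, no negative power of the genus bounds from below the rates of mixing of the Teichm\"uller flow for all ergodic $\SL_2(\RR)$-invariant measures.
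\end{abstract}

\maketitle

\section{Introduction}

The group $\SL_2(\RR)$ acts on the moduli space $\mathcal{H}_g$ of Abelian differentials of genus $g$ and area one, and its diagonal subgroup induces the Teichm\"uller flow. An ergodic invariant probability measure $\mu$ gives a unitary representation of $\SL_2(\RR)$ on $L^2(\mu)$. By the work of M.~Ratner~\cite{Ra}, the \emph{spectral gap} of this representation governs the rate at which the flow mixes $\mu$.

A.~Avila, S.~Gou\"ezel and J.-C.~Yoccoz~\cite{AGY} proved that the Masur--Veech measures have a spectral gap. Avila and Gou\"ezel~\cite{AG} proved the same for all affine measures, and by the theorem of A.~Eskin and M.~Mirzakhani~\cite{EsM} there are no other ergodic invariant measures.

These gaps have no positive lower bound independent of the genus. The reason, explained in \cite[Section~1]{AG} and \cite[Appendix~A]{MW}, goes back to A.~Selberg~\cite{Se}. The principal congruence subgroup $\Gamma_2$ has normal subgroups $\Gamma_2(N)$ with quotient $\ZZ/N\ZZ$ whose spectral gaps tend to zero, and J.~Ellenberg and D.~McReynolds~\cite{EM} showed that these are Veech groups of \emph{origamis} (square-tiled surfaces). Avila and Gou\"ezel also raised the question whether the gap is uniform in each fixed moduli space.

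C.~Matheus and G.~Weitze-Schmith\"usen~\cite[Theorem~1.1]{MW} made the phenomenon explicit and quantitative. For each $k\geq3$ they gave an origami with $192k$ squares and genus $48k+3$ whose Teichm\"uller curve has complementary series and spectral gap $O(1/k)$. We know of no better published rate. Their Teichm\"uller curve covers a cyclic cover of degree $2k$ of a fixed modular curve, and the number of squares is proportional to this degree. A finer eigenvalue estimate for that cyclic cover could not give more than polynomial decay in $k$ (see Lemma~\ref{l.index}).

Here we show that the number of squares needed to reach a cyclic cover of degree $N$ is governed by a quantity which can be far smaller than $N$. If $N=q_1\cdots q_r$ is the factorisation of $N$ into powers of distinct primes, put
\[
s(N)=q_1+\dots+q_r .
\]
When $N$ is the product of the first $r$ primes, $s(N)$ is smaller than a constant times $(\log N)^2$.

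\begin{theorem}\label{t.A}
\begin{enumerate}
\item[i)] For every $N\geq3$, the origami $Z_N$ of Definition~\ref{d.Z} has at most $16(s(N)+1)^2$ squares, and its Veech group is contained in $\Gamma_2(N)$. If $N>16$, its Teichm\"uller curve has complementary series and spectral gap at most $16/N$.
\item[ii)] For every large enough $n$, one of the origamis $Z_N$ has at most $n$ squares and spectral gap at most
\[
\exp\Big(-\tfrac25\, n^{1/4}\sqrt{\log n}\Big).
\]
\item[iii)] For every large enough $g$, there are infinitely many arithmetic Teichm\"uller curves in $\mathcal{H}_g$ with complementary series and spectral gap at most
\[
\exp\Big(-\tfrac12\, g^{1/4}\sqrt{\log g}\Big).
\]
\item[iv)] Conversely, an origami with Veech group contained in $\Gamma_2(N)$ has at least $s(N)$ squares, and every origami with $n$ squares has spectral gap at least $c_0(n\cdot n!)^{-2}$, where $c_0>0$ is an absolute constant.
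\end{enumerate}
\end{theorem}

By iii), if the question of Avila and Gou\"ezel has a positive answer, then the uniform gap in genus $g$ decays faster than every power of $g$. By i) and iv), the least number of squares of an origami with Veech group inside $\Gamma_2(N)$ is polynomially equivalent to $s(N)$. If $\sigma_{\min}(n)$ is the smallest spectral gap of an origami with at most $n$ squares, then ii) and iv) give, for large $n$,
\begin{equation}\label{e.twosided}
\tfrac25\, n^{1/4}\sqrt{\log n}\;\leq\;\log\frac{1}{\sigma_{\min}(n)}\;\leq\;2n\log n .
\end{equation}
So $\log\log(1/\sigma_{\min}(n))$ has order $\log n$. We do not determine the correct power of $n$ in \eqref{e.twosided}, and we do not decide the question of uniformity in a fixed genus.

As in \cite{EM} and \cite{MW}, we first build an origami $Y$ on whose vertices $\Gamma_2$ acts in a known way. Following \cite[Chapter~5]{Sc} and \cite{MW}, we then mark some vertices by passing to a ramified cover. In \cite{EM} and \cite{MW} the vertices used form a single orbit, which has one point for each coset of the target group. The new point is that one small \emph{connected} origami can carry many orbits of vertices, with $\Gamma_2$ acting on the $i$-th one through $\ZZ/q_i\ZZ$. Marking one vertex in each orbit imposes a congruence modulo $N$. The gain comes from the classical fact that a permutation of $m$ points can have order $\exp((1+o(1))\sqrt{m\log m})$, due to E.~Landau~\cite{La}. The same fact is the source of permutation groups of large diameter, see~\cite{BS}.

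Section~\ref{s.gap} bounds the spectral gap of $\Gamma_2(N)$. Section~\ref{s.Y}, which uses only the definition of this group, constructs $Y$, describes its affine homeomorphisms, and gives a criterion for a double cover of $Y$ to have Veech group inside $\Gamma_2(N)$. Section~\ref{s.proof} defines $Z_N$ and proves i)--iii). It also gives a numerical example and a consequence for diameters of $\SL_2(\ZZ)$-orbits. The lower bounds iv) are proved in Appendix~\ref{a.lower}.

\medskip
\noindent\textbf{Notation.} Permutations are composed from right to left. Translation surfaces are compact and connected, and affine homeomorphisms preserve the orientation. We write $Df$ for the derivative of $f\in\Aff(X)$ and $\Gamma(X)=D(\Aff(X))\subset\SL_2(\RR)$ for the Veech group. A \emph{translation} is an affine homeomorphism with derivative $I$. The \emph{multiplicity} of a point is its cone angle divided by $2\pi$, so regular points have multiplicity $1$.

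\medskip
\noindent\textbf{Background.} We refer to \cite{HS} for the basic theory of Veech groups. The Veech group of an origami $X$ is a lattice commensurable with $\SL_2(\ZZ)$, see~\cite{GJ}. The $\SL_2(\RR)$-orbit of $X$ is then closed and isomorphic to $\SL_2(\RR)/\Gamma(X)$, and we call it the arithmetic Teichm\"uller curve of $X$.

\section{Subgroups $\Gamma_2(N)$ of $\Gamma_2$ with complementary series}\label{s.gap}

\subsection{The group $\Gamma_2(N)$}

Put
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad x=T^2,\qquad y=L^2 .
\]
The kernel $\Gamma_2$ of $\SL_2(\ZZ)\to\SL_2(\ZZ/2\ZZ)$ is the direct product of $\{\pm I\}$ and the free group on $x$ and $y$.

\begin{definition}
Let $\rho:\Gamma_2\to\ZZ$ be the homomorphism with $\rho(x)=1$ and $\rho(y)=\rho(-I)=0$. We set $\Gamma_2(N)=\rho^{-1}(N\ZZ)$.
\end{definition}

These are the groups of \cite[Appendix~A]{MW}.

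\subsection{Size of the spectral gap of $\HH/\Gamma_2(N)$}

For a lattice $\Gamma\subset\SL_2(\RR)$, let $\lambda(\Gamma)$ be the infimum of $\int|\nabla f|^2/\int f^2$ over the non-zero functions of mean zero in the Sobolev space $H^1(\HH/\Gamma)$. This number is positive. If it is less than $1/4$, it is an eigenvalue of the Laplacian, and $L^2(\SL_2(\RR)/\Gamma)$ contains a representation of the complementary series. As in \cite{MW}, the \emph{spectral gap} is then
\[
\sigma(\Gamma)=1-\sqrt{1-4\lambda(\Gamma)} .
\]
If $\lambda(\Gamma)\geq1/4$, we put $\sigma(\Gamma)=1$. In both cases
\begin{equation}\label{e.sigma}
\min\{1,2\lambda(\Gamma)\}\leq\sigma(\Gamma)\leq4\lambda(\Gamma).
\end{equation}
Pulling back functions shows that $\lambda(\Gamma')\leq\lambda(\Gamma)$ if $\Gamma'$ has finite index in $\Gamma$. The spectral gap of an origami $X$, or of its Teichm\"uller curve, is $\sigma(\Gamma(X))$.

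The next estimate is not new. It is an instance of J.~Hersch's argument~\cite{He}, which P.~Zograf~\cite{Zo} applied to Fuchsian groups.

\begin{proposition}\label{p.gap}
Let $N\geq2$ and let $\Gamma$ be a lattice contained in $\Gamma_2(N)$. Then $\lambda(\Gamma)\leq4/N$ and $\sigma(\Gamma)\leq16/N$. If $N>16$, then $L^2(\SL_2(\RR)/\Gamma)$ has complementary series.
\end{proposition}

\begin{proof}
It suffices to show that $\lambda(\Gamma_2(N))\leq4/N$. The surface $\HH/\Gamma_2$ has area $2\pi$ and is conformally equivalent to $\CC\setminus\{0,1\}$, with $x$ and $y$ corresponding to loops around $0$ and $1$. Up to sign, $\rho$ is the winding number around $0$. Hence $\HH/\Gamma_2(N)$ has area $2\pi N$ and is conformally equivalent to $\{z\in\CC^*: z^N\neq1\}$.

View this set inside the unit sphere of $\RR^3$ by stereographic projection, and let $F_1,F_2,F_3$ be the coordinate functions. The maps $z\mapsto e^{2\pi i/N}z$ and $z\mapsto1/z$ are conformal automorphisms of the surface, so they preserve the hyperbolic area. On the sphere they are non-trivial rotations about two different axes. The centre of mass of the hyperbolic area is fixed by both and is therefore the origin. Thus each $F_i$ has mean zero.

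The Dirichlet integral is conformally invariant, so $\sum_i\int|\nabla F_i|^2=8\pi$, as on the round sphere. On the other hand $\sum_iF_i^2=1$ gives $\sum_i\int F_i^2=2\pi N$. So one of the $F_i$ has Rayleigh quotient at most $4/N$.
\end{proof}

\section{Square-tiled surfaces with Veech group inside $\Gamma_2(N)$}\label{s.Y}

An origami is given by two permutations $h,v$ which generate a transitive group on a finite set of unit squares. The square $hw$ is glued to the right of the square $w$, and $vw$ is glued on top of $w$. We write $[w]$ for the lower left corner of $w$ and call these points the \emph{vertices}. The commutator
\[
c=vhv^{-1}h^{-1}
\]
makes one full turn around $[w]$. So the vertices correspond to the cycles of $c$, and the multiplicity of a vertex is the length of its cycle.

We shall produce affine homeomorphisms by means of the following standard lemma.

\begin{lemma}\label{l.affine}
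Let $(h,v)$ be an origami, $\phi$ a permutation of its squares and $m\in\ZZ$.
\begin{enumerate}
\item[i)] If $\phi h=h\phi$ and $\phi v=vh^m\phi$, there is an affine homeomorphism with derivative $T^m$ sending each $[w]$ to $[\phi w]$.
\item[ii)] If $\phi v=v\phi$ and $\phi h=hv^m\phi$, there is an affine homeomorphism with derivative $L^m$ sending each $[w]$ to $[\phi w]$.
\item[iii)] If $\phi h=h^{-1}\phi$ and $\phi v=v^{-1}\phi$, there is an affine homeomorphism with derivative $-I$ sending each $[w]$ to $[vh\phi w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The cycles of $h$ cut the surface into horizontal cylinders of height one. Since $\phi h=h\phi$, we can map the cylinder of $w$ to the cylinder of $\phi w$ by the shear with derivative $T^m$ which takes the lower edge of each square $w$ to the lower edge of $\phi w$. The upper edge of $w$ goes to the upper edge of $h^m\phi w$, which is the lower edge of $vh^m\phi w=\phi vw$. So the shears agree along the gluings.

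ii) Exchange the horizontal and vertical directions in i).

iii) Map $w$ onto $\phi w$ by a half-turn. The two relations say that this respects the gluings. The lower left corner of $w$ goes to the upper right corner of $\phi w$, which is $[vh\phi w]$.
\end{proof}

Let $E[2]=\RR^2/2\ZZ^2$. This torus consists of four squares, numbered $1,2,3,4$, whose lower left corners are respectively
\[
P=(0,0),\qquad Q=(1,0),\qquad R=(0,1),\qquad S=(1,1).
\]
Throughout this section we fix $N=q_1\cdots q_r\geq3$, where $q_1<\dots<q_r$ are powers of distinct primes, and we write $s=s(N)\geq3$.

\subsection{The geometry behind the construction}

This subsection is motivation only, and no proof depends on it.

As the complex structure varies, $E[2]$ is a double cover of the sphere branched over $0,1,\infty$ and a parameter $\mu$, which is a coordinate on $\HH/\Gamma_2$. Pulling back a Belyi map to this torus gives an origami. This is the construction used in \cite{Mo}, \cite{EM} and \cite{Ni}. The group $\Gamma_2$ permutes the points above $\mu$ transitively, so it has only one orbit there.

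We use two Belyi maps $\beta_1,\beta_2$ instead, and pull back to the torus the curve
\[
\beta_1(z_1)=\mu\,\beta_2(z_2),
\]
viewed as a cover of the sphere through $\beta_1(z_1)$. This cover is branched only over $0,1,\infty$ and $\mu$. Suppose that each of $\beta_1,\beta_2$ has a zero of order $q$. In suitable local coordinates at these zeros the equation reads $z_1^q=\mu z_2^q$. The curve thus has $q$ branches there, indexed by the $q$-th roots of $\mu$, and $\Gamma_2$ permutes them through $\ZZ/q\ZZ$. Belyi maps of degree about $s$ can have zeros of all the orders $q_1,\dots,q_r$ at once, and the resulting cover has degree about $s^2$.

Pencils of this form were introduced by L.~Berger~\cite{Be} in the arithmetic of Jacobians over function fields, see also~\cite{Ul}. We now give a direct description by permutations.

\subsection{The origami $Y$}

Let $d_1=s+1$, and let $d_2$ be the least prime greater than $d_1$. By Bertrand's postulate $d_2<2d_1$. For $k=1,2$ let
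\[
\Omega_k=\ZZ/d_k\ZZ=\{0,1,\dots,d_k-1\}.
\]
Put $e_i=q_1+\dots+q_{i-1}$. The intervals $I_i=\{e_i,\dots,e_i+q_i-1\}$, $1\leq i\leq r$, partition $\{0,\dots,s-1\}$, and we regard them as subsets of both $\Omega_1$ and $\Omega_2$. Define permutations of $\Omega_k$ by
\[
\alpha_k(\xi)=\xi+1,\qquad \pi_k=\prod_{i=1}^r\,(e_i\;\;e_i+1\;\;\cdots\;\;e_i+q_i-1).
\]
The permutation $\pi_k$ has order $N$, and its fixed set is the non-empty proper interval $\{s,\dots,d_k-1\}$. The permutation $\alpha_k\pi_k^{-1}$ fixes the $s-r\geq1$ points of $\bigcup_i(I_i\setminus\{e_i\})$.

On $\Omega=\Omega_1\times\Omega_2$ consider the permutations
\[
a=(\alpha_1,\id),\quad t_1=(\pi_1,\id),\qquad b=(\id,\alpha_2),\quad t_2=(\id,\pi_2),
\]
and put $t=t_1t_2$. Each of $a,t_1$ commutes with each of $b,t_2$.

\begin{definition}\label{d.Y}
The origami $Y$ has $4d_1d_2$ squares $(j,\omega)$, with $j\in\{1,2,3,4\}$ and $\omega\in\Omega$, and the gluings
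\[
\begin{array}{ll}
h(1,\omega)=(2,a\omega), & v(1,\omega)=(3,ab\,\omega),\\[1mm]
h(2,\omega)=(1,t^{-1}\omega),\qquad & v(2,\omega)=(4,(ab)^{-1}\omega),\\[1mm]
h(3,\omega)=(4,a^{-1}\omega), & v(3,\omega)=(1,\omega),\\[1mm]
h(4,\omega)=(3,t\omega), & v(4,\omega)=(2,\omega).
\end{array}
\]
\end{definition}

Forgetting $\omega$ defines a translation covering $p:Y\to E[2]$. We say that the square $(j,\omega)$ has \emph{type} $j$, and that a vertex has type $P$, $Q$, $R$ or $S$ according to its image under $p$. The maps $h^2$, $v^2$ and $c$ preserve the types of the squares. Composing the gluings, we find that they act on $\omega$ as follows.
\begin{equation}\label{e.table}
\begin{array}{c|cccc}
\text{type of the square} & 1 & 2 & 3 & 4\\
\text{type of its corner} & P & Q & R & S\\ \hline
h^2\rule{0pt}{4.5mm} & t^{-1}a & at^{-1} & ta^{-1} & a^{-1}t\\
v^2 & ab & (ab)^{-1} & ab & (ab)^{-1}\\
c & t^2 & a^{-2} & (abt^{-1})^2 & b^{-2}
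\end{array}
\end{equation}

\begin{proposition}\label{p.Y}
The surface $Y$ has the following properties.
\begin{enumerate}
\item[i)] It is connected.
\item[ii)] The vertices of type $S$ have multiplicity $d_2$. The multiplicity of every other point is prime to $d_2$.
\item[iii)] All vertices of type $Q$ are singular. There are both regular and singular vertices of type $P$. There are at least $(s-r)^2$ regular vertices of type $R$.
\item[iv)] Every $f\in\Aff(Y)$ has derivative in $\SL_2(\ZZ)$ and descends to an affine map $\bar f$ of $E[2]$ which fixes $Q$ and $S$ and preserves $\{P,R\}$.
\item[v)] The only translation of $Y$ is the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
i) On the squares of type $4$, the maps $c$, $v^2$ and $h^2$ induce $b^{-2}$, $(ab)^{-1}$ and $a^{-1}t$. As $b$ has odd order $d_2$, these three permutations generate $\langle a,b,t\rangle$, which is transitive on $\Omega$. Every square can be joined to one of type $4$, so $Y$ is connected.

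ii) All cycles of $b^{-2}$ have length $d_2$. The permutations $\alpha_1$, $\pi_k$ and $\alpha_k\pi_k^{-1}$ have only cycles of length less than $d_2$, because $d_1<d_2$ and because $\pi_2$ and $\alpha_2\pi_2^{-1}$ have fixed points. Since $d_2$ is prime, it does not divide the order of $a$, of $t$ or of $abt^{-1}=(\alpha_1\pi_1^{-1},\alpha_2\pi_2^{-1})$. Now use \eqref{e.table}.

iii) The cycles of $a^{-2}$ have length $d_1$ or $d_1/2$, and $d_1\geq4$. The permutation $t$ fixes $(s,s)$, and $t^2\neq\id$ because $t$ has order $N\geq3$. Finally $abt^{-1}$ has at least $(s-r)^2$ fixed points.

iv) By ii) and iii), some vertical edge and some horizontal edge are saddle connections: the first joins vertices of types $Q$ and $S$, the second joins vertices of types $P$ and $Q$. So the vectors of the saddle connections generate $\ZZ^2$, and $Df\in\SL_2(\ZZ)$. The map $p\circ f-Df\cdot p$ from $Y$ to $E[2]$ is locally constant, hence constant. Therefore $f$ descends to an affine map $\bar f$ with derivative $Df$.

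Affine homeomorphisms preserve multiplicities, so ii) gives $\bar f(S)=S$. Consequently $\bar f$ permutes $P,Q,R,S$. By iii), $Q$ is the only one of $P,Q,R$ with no regular point above it. So $\bar f(Q)=Q$.

v) By iv), a translation $\theta$ descends to a translation of $E[2]$ fixing $S$, that is, to the identity. So $\theta$ permutes the squares of each type and commutes with $h$ and $v$. Let $\theta_4$ be the permutation of $\Omega$ which it induces on the squares of type $4$. By the proof of i), $\theta_4$ commutes with $a$, $b$ and $t$. The abelian group $\langle a,b\rangle$ acts simply transitively on $\Omega$, so it is its own centraliser. Hence $\theta_4=(\alpha_1^{m_1},\alpha_2^{m_2})$ for some integers $m_1,m_2$.

Now $\alpha_k^{m_k}$ commutes with $\pi_k$, so it preserves the fixed set of $\pi_k$. A rotation of $\ZZ/d_k\ZZ$ which preserves a non-empty proper interval is trivial. Thus $\theta_4=\id$, and $\theta=\id$ because $Y$ is connected.
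\end{proof}

\subsection{The action of $\Gamma_2$ on the vertices of $Y$}

For $1\leq i\leq r$ and $m\in\ZZ/q_i\ZZ$, let
\[
V_{i,m}=\big\{\,[(1,(\xi,\eta))]\;:\;\xi,\eta\in I_i,\ \ \eta-\xi\equiv m \bmod q_i\,\big\}.
\]
This is a non-empty set of vertices of type $P$. On $I_i$, the permutation $\pi_k$ adds $1$ modulo $q_i$. So the set of pairs $(\xi,\eta)$ appearing in this formula is invariant under $t$, and it is a union of cycles of $t^2$. By \eqref{e.table}, the sets $V_{i,m}$ are therefore pairwise disjoint.

\begin{lemma}\label{l.generators}
There are $f_x,f_y,f_{-I}\in\Aff(Y)$ with derivatives $x,y,-I$ which act on the vertices of type $P$ by
\[
f_x[(1,\omega)]=[(1,t_2\omega)],\quad f_y[(1,\omega)]=[(1,\omega)],\quad f_{-I}[(1,\omega)]=[(1,t\omega)].
\]
\end{lemma}

\begin{proof}
Define $\phi(j,\omega)=(j,\phi_j\omega)$ and $\psi(j,\omega)=(j,\psi_j\omega)$ by
\[
\phi_1=\phi_2=t_2,\qquad \phi_3=at_1^{-1},\qquad \phi_4=t_1^{-1}a,
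\]
\[
\psi_1=\psi_3=\id,\qquad \psi_2=\psi_4=ab .
\]
We claim that
\[
\phi h=h\phi,\qquad \phi v=vh^2\phi,\qquad \psi v=v\psi,\qquad \psi h=hv^2\psi .
\]
In each relation the two sides have the same effect on the type of a square. By Definition~\ref{d.Y} and \eqref{e.table}, they have the same effect on $\omega$ if the following identities hold, one row for each type.
\[
\begin{array}{c|l|l}
 & \phi h=h\phi & \phi v=vh^2\phi\\ \hline
1\rule{0pt}{4.5mm} & t_2\cdot a=a\cdot t_2 & at_1^{-1}\cdot ab=ab\cdot t^{-1}a\cdot t_2\\[1mm]
2 & t_2\cdot t^{-1}=t^{-1}\cdot t_2 & t_1^{-1}a\cdot(ab)^{-1}=(ab)^{-1}\cdot at^{-1}\cdot t_2\\[1mm]
3 & t_1^{-1}a\cdot a^{-1}=a^{-1}\cdot at_1^{-1} & t_2=ta^{-1}\cdot at_1^{-1}\\[1mm]
4 & at_1^{-1}\cdot t=t\cdot t_1^{-1}a & t_2=a^{-1}t\cdot t_1^{-1}a
\end{array}
\]
\[
\begin{array}{c|l|l}
 & \psi v=v\psi & \psi h=hv^2\psi\\ \hline
1\rule{0pt}{4.5mm} & ab=ab & ab\cdot a=a\cdot ab\\[1mm]
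2 & ab\cdot(ab)^{-1}=(ab)^{-1}\cdot ab & t^{-1}=t^{-1}\cdot(ab)^{-1}\cdot ab\\[1mm]
3 & \id=\id & ab\cdot a^{-1}=a^{-1}\cdot ab\\[1mm]
4 & ab=ab & t=t\cdot(ab)^{-1}\cdot ab
\end{array}
\]
All of them follow from $t=t_1t_2$ and the fact that $a,t_1$ commute with $b,t_2$. Parts i) and ii) of Lemma~\ref{l.affine} now give $f_x$ and $f_y$.

Next put $\iota(j,\omega)=(5-j,\omega)$. On squares of types $1,2,3,4$, both $\iota h$ and $h^{-1}\iota$ act on $\omega$ by $a,t^{-1},a^{-1},t$ respectively. Both $\iota v$ and $v^{-1}\iota$ act on $\omega$ by $ab,(ab)^{-1},\id,\id$. The types of the images agree as well. So Lemma~\ref{l.affine}~iii) gives $f_{-I}$, and $vh\iota(1,\omega)=(1,t\omega)$.
\end{proof}

\begin{proposition}\label{p.action}
Let $f\in\Aff(Y)$ satisfy $\bar f(P)=P$. Then $Df\in\Gamma_2$, and
\[
f(V_{i,m})=V_{i,\,m+\rho(Df)}\qquad\text{for all $i$ and $m$.}
\]
\end{proposition}

\begin{proof}
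By Proposition~\ref{p.Y}~iv), $\bar f$ fixes all of $P,Q,R,S$. It is thus the linear map $Df$, and $Df\equiv I$ modulo $2$. The matrices $x,y,-I$ generate $\Gamma_2$, so some word in $f_x,f_y,f_{-I}$ has the same derivative as $f$. By Proposition~\ref{p.Y}~v), this word equals $f$.

It remains to check the formula for the three generators. On $I_i\times I_i$, the permutation $t_2$ increases $\eta-\xi$ by $1$ modulo $q_i$, while $\id$ and $t$ preserve it. This agrees with $\rho(x)=1$ and $\rho(y)=\rho(-I)=0$.
\end{proof}

\subsection{A criterion for double covers of $Y$}

Let $P_i=[(1,(e_i,e_i))]\in V_{i,0}$. The branch points in the next statement need not all be vertices.

\begin{proposition}\label{p.criterion}
Let $Z\to Y$ be a ramified double cover, with the pulled back translation structure, and let $\Sigma\subset Y$ be its set of branch points. Assume the following.
\begin{enumerate}
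\item[A)] The set $\Sigma$ contains exactly one vertex of type $S$.
\item[B)] The set $\Sigma$ contains no vertex of type $R$.
\item[C)] The vertices of type $P$ in $\Sigma$ are exactly $P_1,\dots,P_r$.
\end{enumerate}
Then $\Gamma(Z)\subset\Gamma_2(N)$.
\end{proposition}

\begin{proof}
We first show that affine homeomorphisms of $Z$ descend to $Y$. Let $O\in Z$ be the point above the branch point of type $S$. It has multiplicity $2d_2$. By A) and Proposition~\ref{p.Y}~ii), any other point of $Z$ has multiplicity either equal to $d_2$ or prime to $d_2$. So every affine homeomorphism of $Z$ fixes $O$.

A translation of $Z$ therefore permutes the $2d_2$ germs of rays leaving $O$ in the positive horizontal direction. It preserves their cyclic order and is determined by its action on them. So the group of translations embeds in $\ZZ/2d_2\ZZ$, and the deck involution $\tau$ of $Z\to Y$ is its only element of order two. This group is normal in $\Aff(Z)$, and hence $\tau$ commutes with every $F\in\Aff(Z)$. It follows that $F$ descends to some $f\in\Aff(Y)$ with $Df=DF$. As $\Sigma$ is the image of the fixed set of $\tau$, we have $f(\Sigma)=\Sigma$.

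By Proposition~\ref{p.Y}~iv), $\bar f(P)$ is $P$ or $R$. Conditions B) and C) exclude $R$. Proposition~\ref{p.action} then gives $Df\in\Gamma_2$ and
\[
f(P_i)\in V_{i,\rho(Df)}\cap\Sigma\qquad(1\leq i\leq r).
\]
By C), the set $V_{i,m}$ meets $\Sigma$ only when $m=0$. Thus every $q_i$ divides $\rho(Df)$, and $DF=Df\in\Gamma_2(N)$.
\end{proof}

\section{Proof of Theorem~\ref{t.A}}\label{s.proof}

We cut $Y$ along $r+1$ edges: the lower edges of the squares $(1,(e_i,e_i))$ and the right edge of the square $(1,(s,s))$. We then glue two copies of the result crosswise along the cuts. In terms of permutations this is the following origami.

\begin{definition}\label{d.Z}
The origami $Z_N$ has the squares $(w,\epsilon)$, where $w$ is a square of $Y$ and $\epsilon\in\ZZ/2\ZZ$. Its gluings are
\[
h_Z(w,\epsilon)=\begin{cases}(hw,\epsilon+1)&\text{if } w=(1,(s,s)),\\ (hw,\epsilon)&\text{otherwise,}\end{cases}
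\]
\[
v_Z(w,\epsilon)=\begin{cases}(vw,\epsilon+1)&\text{if } w=(3,(e_i,e_i))\text{ for some } i,\\ (vw,\epsilon)&\text{otherwise.}\end{cases}
\]
\end{definition}

\begin{proposition}\label{p.Z}
The origami $Z_N$ has the following properties.
\begin{enumerate}
\item[i)] It is a connected double cover of $Y$ with $2r+2$ branch points, and $\Gamma(Z_N)\subset\Gamma_2(N)$.
\item[ii)] It has $8d_1d_2<16(s+1)^2$ squares and genus at most
\[
4d_1d_2-(s-r)^2+r+2 .
\]
\item[iii)] As $s\to\infty$, it has $(8+o(1))s^2$ squares and genus at most $(3+o(1))s^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The $i$-th horizontal cut joins $P_i$ to the vertex $[(2,a(e_i,e_i))]$. The vertical cut joins $[(2,a(s,s))]$ to a vertex of type $S$. On squares of type $2$ the commutator acts by $a^{-2}$, which preserves the second coordinate of $\omega$. Since $e_1,\dots,e_r,s$ are distinct in $\Omega_2$, the $r+1$ endpoints of type $Q$ are distinct. So the cuts are pairwise disjoint arcs, and the branch points are their $2r+2$ endpoints. In particular $Z_N$ is connected. Conditions A), B) and C) of Proposition~\ref{p.criterion} hold, which gives the claim about the Veech group.

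ii) The number of squares is $8d_1d_2$, and $d_2<2d_1$. If $Y$ has $\nu$ vertices, its Euler characteristic is $\nu-4d_1d_2$. The Riemann--Hurwitz formula gives
\[
2g(Z_N)-2=2(4d_1d_2-\nu)+2r+2 ,
\]
and $\nu\geq(s-r)^2$ by Proposition~\ref{p.Y}~iii).

iii) The prime number theorem gives $d_2\sim s$. The $q_i$ are distinct, so $s\geq r^2/2$ and $r=o(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Part i) follows from Propositions~\ref{p.Z} and~\ref{p.gap}.

For a large real number $m$, let $B$ be the largest prime such that the sum of the primes up to $B$ is at most $m$. Let $N(m)$ be the product of these primes. By the prime number theorem, their sum is asymptotic to $B^2/(2\log B)$ and the logarithm of their product is asymptotic to $B$. The next prime is less than $2B$, so $m\sim B^2/(2\log B)$. Hence
\begin{equation}\label{e.landau}
s(N(m))\sim m,\qquad \log N(m)\sim\sqrt{m\log m}\qquad(m\to\infty).
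\end{equation}

For ii), take $N=N(\sqrt{n/9})$. By Proposition~\ref{p.Z}~iii), $Z_N$ has $(\frac89+o(1))n$ squares, which is at most $n$ for large $n$. By \eqref{e.landau},
\[
\log N\sim 36^{-1/4}\,n^{1/4}\sqrt{\log n}.
\]
Since $36^{-1/4}>2/5$, the bound $16/N$ from i) proves ii).

For iii), take $N=N(\sqrt{2g/7})$. The genus of $Z_N$ is at most $(\frac67+o(1))g$, so $k=g-g(Z_N)$ is positive for large $g$. Moreover
\begin{equation}\label{e.genus}
\log N\sim14^{-1/4}\,g^{1/4}\sqrt{\log g},\qquad\text{and}\qquad 14^{-1/4}>1/2 .
\end{equation}
Fix one square of $Y$ and identify it with $[0,1]^2$. For an integer $\ell\geq k+3$, add to the cuts defining $Z_N$ the $k$ segments
\[
\Big[\frac1\ell,\frac2\ell\Big]\times\Big\{\frac j\ell\Big\},\qquad 1\leq j\leq k,
\]
which lie in the interior of this square. Let $Z_{N,\ell}$ be the double cover obtained by gluing two copies crosswise along all the cuts. It has $2k$ more branch points than $Z_N$, so its genus is $g$. It is tiled by squares of side $1/\ell$, so it is an origami after rescaling.

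The new branch points are not vertices of $Y$, and Proposition~\ref{p.criterion} still applies. Thus $\Gamma(Z_{N,\ell})$ is a lattice contained in $\Gamma_2(N)$. For large $g$, Proposition~\ref{p.gap} and \eqref{e.genus} give complementary series and the required bound on the gap, for all $\ell$.

It remains to see that these surfaces generate infinitely many Teichm\"uller curves. Let $\Lambda_\ell\subset\frac1\ell\ZZ^2$ be the group generated by the vectors of the saddle connections of $Z_{N,\ell}$. It contains $(0,1)$ and $(1/\ell,0)$, so it is a lattice of covolume at most $1/\ell$. The area of $Z_{N,\ell}$ is $8d_1d_2$, independently of $\ell$. The ratio of the area to this covolume is unchanged by rescaling and by the action of $\SL_2(\RR)$, and it tends to infinity with $\ell$. This proves iii).

Part iv) consists of Propositions~\ref{p.lowerN} and~\ref{p.lowergap} below.
\end{proof}

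The improvement is already visible for moderate sizes.

\begin{corollary}
There is an explicit origami with $136\,240$ squares whose Teichm\"uller curve has spectral gap less than $2.5\cdot10^{-9}$.
\end{corollary}

\begin{proof}
Take $N=2\cdot3\cdot5\cdots29=6\,469\,693\,230$. Then $s=129$, $d_1=130$ and $d_2=131$. So $Z_N$ has $8\cdot130\cdot131$ squares, and $16/N<2.5\cdot10^{-9}$.
\end{proof}

To guarantee the same gap, \cite[Theorem~1.1]{MW} requires more than $7\cdot10^{10}$ squares.

The $\SL_2(\ZZ)$-orbit of an origami is the vertex set of a graph whose edges are given by $T$ and $L$. L.~Jeffreys and C.~Matheus~\cite{JM} bound the diameters of such graphs in $\mathcal{H}(2)$ and in Prym loci, where the orbits have polynomial size. No polynomial bound holds for origamis in general.

\begin{corollary}
For every large enough $n$, there is an origami with at most $n$ squares whose orbit graph has diameter at least $\exp(\frac25n^{1/4}\sqrt{\log n})$.
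\end{corollary}

\begin{proof}
Since $\Gamma_2$ has finite index in $\SL_2(\ZZ)$, there is a constant $C$ such that $|\rho(\gamma)|\leq C|\gamma|$ for all $\gamma\in\Gamma_2$, where $|\gamma|$ is the word length in $T$ and $L$. Suppose that $\gamma\in\SL_2(\ZZ)$ takes $Z_N$ to $x^{\lfloor N/2\rfloor}Z_N$. Then $\gamma\in x^{\lfloor N/2\rfloor}\Gamma_2(N)$, so $|\rho(\gamma)|\geq\lfloor N/2\rfloor$. The diameter is therefore at least $\lfloor N/2\rfloor/C$. Now choose $N$ as in the proof of Theorem~\ref{t.A}~ii).
\end{proof}

\appendix

\section{Lower bounds}\label{a.lower}

The arguments here are elementary and standard. We include them to show how far Theorem~\ref{t.A} can be from optimal.

\begin{proposition}\label{p.lowerN}
An origami $X$ with $\Gamma(X)\subset\Gamma_2(N)$ has at least $s(N)$ squares.
\end{proposition}

\begin{proof}
Let $m$ be the order of the horizontal gluing $h$. Lemma~\ref{l.affine}~i), with $\phi=\id$, gives $T^m\in\Gamma(X)\subset\Gamma_2(N)$. So $2N$ divides $m$, and each prime power factor $q_i$ of $N$ divides the length of some cycle of $h$. If several of the $q_i$ divide the length of one cycle, this length is at least their product, and hence at least their sum. Adding over the cycles proves the claim.
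\end{proof}

\begin{remark}
Landau's theorem~\cite{La} says that the maximum of $\log N$ subject to $s(N)\leq n$ is asymptotic to $\sqrt{n\log n}$. So if an origami with $n$ squares has Veech group inside $\Gamma_2(N)$, then $\log N\leq(1+o(1))\sqrt{n\log n}$. The groups $\Gamma_2(N)$ alone thus cannot raise the exponent $1/4$ in Theorem~\ref{t.A}~ii) beyond $1/2$.
\end{remark}

\begin{lemma}\label{l.index}
There is $c_1>0$ such that $\lambda(\Gamma)\geq c_1/m^2$ for every subgroup $\Gamma$ of index $m$ in $\SL_2(\ZZ)$.
\end{lemma}

\begin{proof}
The group $\Gamma'=\pm(\Gamma\cap\Gamma_2)$ has index $k\leq m$ in $\Gamma_2$, and $\lambda(\Gamma)\geq\lambda(\Gamma')$. The Farey tessellation cuts $\HH/\Gamma'$ into $2k$ ideal triangles of area $\pi$, with $3k$ edges. For an edge $e$, let $U_e$ be the ideal quadrilateral formed by gluing the two adjacent triangles along $e$. Each $U_e$ is isometric to the quadrilateral with vertices $-1,0,1,\infty$.

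Let $f\in H^1(\HH/\Gamma')$ have mean zero. Write $\mathcal{E}=\int|\nabla f|^2$ and $\mathcal{E}_e=\int_{U_e}|\nabla f|^2$, so that $\sum_e\mathcal{E}_e=3\mathcal{E}$. Let $f_e$ be the mean of $f$ on $U_e$. The double of $U_e$ is a fixed hyperbolic surface of finite area, and so it has a spectral gap. Extending $f$ to the double by reflection gives
\[
\|f-f_e\|_{L^2(U_e)}\leq C\sqrt{\mathcal{E}_e}
\]
with an absolute constant $C$. If $e$ and $e'$ are sides of the same triangle, the triangle inequality in $L^2$ of that triangle yields
\[
\sqrt\pi\,|f_e-f_{e'}|\leq C\big(\sqrt{\mathcal{E}_e}+\sqrt{\mathcal{E}_{e'}}\big).
\]
Fix an edge $e_0$. Every edge $e$ is joined to $e_0$ by a chain of distinct edges in which consecutive ones bound a common triangle. Summing along the chain and using the Cauchy--Schwarz inequality, we get
\[
\sqrt\pi\,|f_e-f_{e_0}|\leq2C\sqrt{3k\cdot3\mathcal{E}}=6C\sqrt{k\mathcal{E}} .
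\]
Hence $f-f_{e_0}$ has $L^2$ norm at most $7C\sqrt{k\mathcal{E}}$ on each triangle. Therefore
\[
\|f\|_{L^2}^2\leq\|f-f_{e_0}\|_{L^2}^2\leq98\,C^2k^2\mathcal{E} . \qedhere
\]
\end{proof}

\begin{proposition}\label{p.lowergap}
There is $c_0>0$ such that every origami $X$ with $n$ squares satisfies $\sigma(\Gamma(X))\geq c_0(n\cdot n!)^{-2}$.
\end{proposition}

\begin{proof}
The centraliser of a transitive group of degree $n$ has order at most $n$. So each origami with $n$ squares is represented by at least $(n-1)!$ of the $(n!)^2$ pairs of permutations, and there are at most $n\cdot n!$ such origamis. The group $\SL_2(\ZZ)$ permutes them. The stabiliser of $X$ has index at most $n\cdot n!$ and is contained in $\Gamma(X)$. The claim follows from Lemma~\ref{l.index} and \eqref{e.sigma}.
\end{proof}

\end{document}
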